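\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\ind}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\title{The exact persistent occupation constant and the\\
occupation profiles of branching random walk rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest quadratic local time that one ray of a
boundary-case branching random walk can sustain at all large levels.
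The coefficient is $8t/(\sigma^2j_{1,1}^2)$, where $t$ is the
normalization exponent, $\sigma^2$ the tilted variance, and $j_{1,1}$
the first positive zero of $J_1$. Some ray attains it as a limit. This
answers a question of A\"id\'ekon, Hu and Shi, and the value is twice
the lower bound of Skiredj and Berrada. Displacements may be real and
unbounded in both directions. The formula holds if and only if the
reproduction law satisfies a logarithmic tail condition, which is
strictly weaker than the sibling moment assumed before. More generally,
we characterize all local-time profiles of rays up to an error $o(k^2)$
at level $k$. We also compute the Hausdorff dimensions of the sets of
rays with a given lower or upper quadratic coefficient.
\end{abstract}

\section{Introduction}
In a branching random walk, each individual places its children at
random offsets from its own position. A line of descent that never ends
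is a \emph{ray}. The local time $N_\xi^k$ of a ray $\xi$ counts its
vertices with position in $[k,k+1)$. In the boundary case all rays
escape to $+\infty$, but some are slow enough to spend order $k^2$
generations at level $k$. We study the best coefficient that a single
ray can keep up,
\[
 L=\sup_{\xi}\ \liminf_{k\to\infty}\frac{N_\xi^k}{k^2}.
\]

Two effects compete. For a normalization exponent $t>0$, the tree has
about $e^{th}$ vertices near height $h$. The ancestral path of a typical
one resembles a centered walk of variance $\sigma^2$, and such a walk
is exponentially unlikely to linger. The exact value of $L$ comes from
balancing these effects at all heights at once.

\subsection{Two calculations behind the constant}
The first calculation identifies the possible profiles. A centered walk
accumulates a large local time $g(x)^2$ with probability roughly
$\exp\{-\frac{\sigma^2}2\int g'^2\}$. A ray that will still visit
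height $h$ can have paid a cost of at most $th$, because only about
$e^{th}$ vertices are available there. While its future minimum rises
from $h$ to $h+dh$, it may therefore spend $t\,dh$ on occupation above
$h$. This suggests
\begin{equation}\label{heuristic}
 N_\xi^k\approx\frac{2t}{\sigma^2}\int_0^kg_h(k)^2\,dh,
 \qquad g_h=0\text{ on }(-\infty,h],\qquad \int g_h'^2\le1.
\end{equation}

The second calculation optimizes \eqref{heuristic}. A ray serving one
level $k$ can achieve $g_h(k)^2=k-h$, which gives $tk^2/\sigma^2$. A ray
serving every level is limited by the logarithmic average of
$N_\xi^k/k^2$, that is, by its occupation weighted with $x^{-3}$. The
sharp inequality
\[
 \int_h^\infty\frac{g_h(x)^2}{x^3}\,dx\le\frac{4}{j_{1,1}^2\,h}
\]
then gives the coefficient $8t/(\sigma^2j_{1,1}^2)\simeq0.54489\,t/\sigma^2$.
Its extremal functions are dilations of each other, so they produce an
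exactly quadratic profile. These calculations are only motivation;
Theorem~\ref{profiles} is the rigorous form of \eqref{heuristic}.

\subsection{Earlier results and the present contribution}
A\"id\'ekon, Hu and Shi \cite[Theorem~1.6(ii)]{AHS} found the limit of
$k^{-2}\sup_\xi N_\xi^k$ for integer displacements at most one, under a
second moment on siblings. Their Open Question~1(ii) asks whether $L$
is positive and what its value is. Their Open Question~3 asks for the
Hausdorff dimension of the rays with a given upper or lower coefficient.

The closest work is that of Skiredj and Berrada \cite{SB}. Under the
same hypotheses they proved $0<L\le t/\sigma^2$. For displacements in
$\{-1,0,1\}$, their Theorem~2.5 gives
\[
 \frac{4t}{\sigma^2j_{1,1}^2}\le L\le\frac t{\sigma^2}.
\]
Superposing forward profiles is their idea, as is the appearance of the
weight $x^{-3}$ and its Bessel ground state in this problem. They left
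open the value of $L$, its attainment, and the extension of the Bessel
bound to general skip-free displacements.

We settle these three questions, and both of the displayed bounds move.
The upper bound comes from a counting argument that couples all levels.
The lower bound doubles because we follow the whole retained population.
The survival argument of \cite{SB} restarts from the descendants of one
successful block, which allows a cost of only $t/2$ per unit of height.
We also remove the skip-free assumption, find the exact reproduction
condition, describe all profiles, and compute the dimensions in Open
Question~3. Marked path sums, the other subject of \cite{SB}, are not
treated here.

Several tools are borrowed. The Dirichlet cost of occupation and its
change-of-measure lower bound are due to Donsker and Varadhan
\cite{DV75}. Their iterated logarithm law for local times \cite{DV77}
is the single-path analogue of our profile theorem. Counting first
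passages below a rising boundary is standard for consistent displacement
and barrier problems \cite{FZ,FHS,Jaffuel}. Mallein \cite{Mallein}
introduced condition \eqref{M} and showed that it is necessary and
sufficient for the usual consistent-displacement constant. We use his
device of recording the reproduction weight along the walk, for both
truncation and killing. Our measure on rays is an inhomogeneous cascade
in the tradition of \cite{KP,AB}. Curien, Hu and Qian \cite{CHQ} compute
the dimension of the full leaf set of the related critical self-similar
Markov trees.

\section{Model and main results}\label{model}
Every vertex $u$ receives an independent copy of a finite list
$(Y_1,\ldots,Y_N)$ of real displacements, one for each child. The entries
of a list may be dependent. Write $\T$ for the tree, $V(u)$ for
positions, with the root at zero, and $\partial_\infty\T$ for the rays.
Throughout, for some $t>0$,
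\begin{equation}\label{H}
 \E\sum_ie^{-tY_i}=1,\qquad \E\sum_iY_ie^{-tY_i}=0,\qquad
 \sigma^2:=\E\sum_iY_i^2e^{-tY_i}\in(0,\infty).
\end{equation}
The tilted law $Q=\E\sum_ie^{-tY_i}\delta_{Y_i}$ is centered with variance
$\sigma^2$, and Jensen's inequality gives $\E N\in(1,\infty]$. So that
all unit bands play the same role, we also assume throughout that
\begin{equation}\label{G}
 \text{the closed group generated by the support of $Q$ is $\R$ or $\Z$.}
\end{equation}
Any other case reduces to $\Z$ by a change of spatial unit. Put
\[
 N_\xi^k=\sum_{n\ge0}\ind_{\{k\le V(\xi_n)<k+1\}},\qquad
 \beta=\frac4{j_{1,1}^2},\qquad c_\gamma=\frac{2\gamma}{\sigma^2}.
\]
Let $W=\sum_ie^{-tY_i}$, and let $W_u$ be its copy at $u$. The following
condition is assumed only where stated:
\begin{equation}\label{M}
 \lim_{x\to\infty}x^2\,\E\bigl[W\ind_{\{\log W>x\}}\bigr]=0.
\end{equation}

\subsection{The persistent constant}
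\begin{theorem}[Exact constant and exact hypothesis]\label{main}
Let $L_*=8t/(\sigma^2j_{1,1}^2)$.
\begin{enumerate}
\item[(i)] If \eqref{M} holds, then almost surely on survival $L=L_*$,
and there is a ray with $N_\xi^k/k^2\to L_*$.
\item[(ii)] If \eqref{M} fails, there is a deterministic $L'<L_*$ such
that $L\le L'$ almost surely on survival.
\end{enumerate}
\end{theorem}

Appendix~\ref{comparison} shows that the hypotheses of
\cite[Open Question~1(ii)]{AHS} and of the occupation theorems in
\cite{SB} imply \eqref{G} and \eqref{M}.

\subsection{Profiles and dimensions}
For $h\in\R$, let $\G_h$ be the set of locally absolutely continuous
$g:\R\to\R$ that vanish on $(-\infty,h]$ and have energy $\int g'^2\le1$.
The \emph{profile class} $\K$ consists of the functions
\[
 F(x)=\int_0^xg_h(x)^2\,dh\qquad(x\ge0),
\]
where $g_h\in\G_h$ and $(h,x)\mapsto g_h(x)$ is measurable. A ray
\emph{follows $F$ at rate $\gamma$} if
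\[
 N_\xi^k=c_\gamma F(k)+o(k^2)\qquad(k\to\infty).
\]
Hausdorff dimension refers to the discounted length
\[
 d(\xi,\xi')=\sum_{u\in\xi\triangle\xi'}e^{-V(u)},
\]
the sum being over vertices on exactly one of the two rays. It is finite
by \cite[Theorem~1.1]{AHS}, or by \eqref{diam} below.

\begin{theorem}[All occupation profiles]\label{profiles}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, every ray follows some $F\in\K$ at rate $t$.
For each $\gamma\in(0,t)$, almost surely, the rays that follow no
member of $\K$ at rate $\gamma$ have dimension at most $t-\gamma$.
\item[(ii)] Assume \eqref{M}, and fix $F\in\K$ and $\gamma\in(0,t]$.
Almost surely on survival, the set of rays following $F$ at rate
$\gamma$ is nonempty and has dimension at least $t-\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dimension spectra]\label{spectra}
Assume \eqref{M} and fix $a>0$. Almost surely on survival,
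\begin{align*}
 \dim\Bigl\{\xi:\liminf_k\frac{N_\xi^k}{k^2}=a\Bigr\}
 =\dim\Bigl\{\xi:\lim_k\frac{N_\xi^k}{k^2}=a\Bigr\}
 &=t-\frac{\sigma^2j_{1,1}^2}{8}\,a&&\text{if }a\le L_*,\\
 \dim\Bigl\{\xi:\limsup_k\frac{N_\xi^k}{k^2}=a\Bigr\}
 &=t-\sigma^2a&&\text{if }a\le t/\sigma^2.
\end{align*}
Each set is nonempty in its stated range, endpoint included, and empty
for larger $a$.
\end{theorem}

Open Question~3 of \cite{AHS} does not name a metric. In the generation
metric $2^{-|\xi\wedge\xi'|}$ all these sets have dimension zero
(Remark~\ref{generation}), which is why we use $d$.

The table records what each direction needs beyond \eqref{H} and
\eqref{G}.
\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Conclusion & Further assumption\\
\midrule
$L\le L_*$; all profiles lie in $\K$; upper dimension bounds & None\\
$L=L_*$ is attained; each profile occurs; lower dimension bounds & \eqref{M}\\
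$L<L_*$ & Failure of \eqref{M}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Guide to the proofs}
\paragraph{From single levels to test functions.}
Section~\ref{equi} shows that rescaled local times are asymptotically
equicontinuous, uniformly over rays. After that, both directions need
only sums $\sum_nw(V(\xi_n)/K)$ with $w$ continuous. This is why no
skip-free structure is required.

\paragraph{Why no ray does better.}
We divide such a sum into stages and give each stage a slightly higher
floor. Completing a stage above its floor has a definite exponential
cost. A ray with too large a sum must at some point fall below its
floor, and by then it has paid more than the population at that height
can support (Section~\ref{upper}).

\paragraph{Why the whole budget can be used.}
We condition the walk on a sequence of diffusive blocks. The likelihood
ratio stays below $e^{\gamma S_n}$ by a summable factor. The associated
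cascade on the tree is therefore bounded in $L^2$, and its limit has
finite $(t-\gamma)$-energy (Section~\ref{lower}).

\paragraph{Where the reproduction condition enters.}
Only finitely many vertices have $\log W_u>tV(u)$. If \eqref{M} fails,
avoiding them has a positive cost at infinitely many scales. A spectral
gap for the Bessel problem shows that other scales cannot make up for
this loss (Section~\ref{sharp}).

\section{Counting identities and the profile class}
Let $(X_n,\omega_n)_{n\ge1}$ be independent pairs with law
\[
 \E\,\Phi(X_1,\omega_1)=\E\sum_ie^{-tY_i}\Phi(Y_i,W),
\]
and set $S_n=S_0+X_1+\cdots+X_n$. We write $\PP_x$ when $S_0=x$, and omit
$x=0$. Condition \eqref{M} reads $\PP(\log\omega_1>x)=o(x^{-2})$.

The \emph{history} of a vertex lists, for each edge of its ancestral
path, the displacement and the weight $W$ of the parent. Induction on
$n$ gives the many-to-one formula
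\begin{equation}\label{m21}
 \E\sum_{|u|=n}e^{-tV(u)}\Phi(\text{history of }u)
 =\E\,\Phi\bigl((X_j,\omega_j)_{j\le n}\bigr),\qquad\Phi\ge0.
\end{equation}
Summation over $n$ extends it to stopping times.

Under \eqref{H} the martingale $\sum_{|u|=n}e^{-tV(u)}$ tends to zero
almost surely, by Biggins' theorem \cite{Lyons}. Its value at generation
$|u|+1$ is at least $e^{-tV(u)}W_u$. Hence, almost surely,
\begin{equation}\label{finite}
 \#\{u:V(u)\le x\}<\infty\ \text{ for all }x,\qquad
 \#\{u:\log W_u>tV(u)\}<\infty.
\end{equation}
The maximal inequality for the same martingale gives
\begin{equation}\label{mintail}
 \PP\bigl(\min\nolimits_uV(u)\le-x\bigr)\le e^{-tx}.
\end{equation}

\begin{lemma}[Structure of the profile class]\label{class}
If $(g_\alpha)$ is a measurable family in $\G_h$ and $\pi$ has mass at
most one, then $\bar g=(\int g_\alpha^2\,\pi(d\alpha))^{1/2}\in\G_h$.
The class $\K$ is convex and invariant under
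$F\mapsto K^{-2}F(K\,\cdot)$ for $K>0$. Its members satisfy
\[
 0\le F(x)\le x^2/2\quad(x\ge0),\qquad
 |F(x)-F(y)|\le2|x-y|^{1/2}\quad(0\le x,y\le1).
\]
\end{lemma}
\begin{proof}
The triangle inequality in $L^2(\pi)$ gives
$|\bar g(x)-\bar g(y)|^2\le\int|g_\alpha(x)-g_\alpha(y)|^2\pi(d\alpha)$.
The energy of a function $g$ is the supremum over partitions of
$\sum_i|g(x_{i+1})-g(x_i)|^2/(x_{i+1}-x_i)$. This proves the first claim,
and convexity follows. For scaling, use the family
$K^{-1/2}g_{Kh}(K\,\cdot)$. The last bounds follow by integration from
$g_h(x)^2\le(x-h)_+$ and $|g_h(x)-g_h(y)|\le|x-y|^{1/2}$.
\end{proof}

\section{Equicontinuity of local times on all rays}\label{equi}
From now on $K$ is a positive integer. The only local estimate we need
concerns $G_m(y)=\sum_{n<m}\PP(S_n\in[y,y+1))$. Uniformly in $m\le K^2$
and $y,y'\in\R$,
\begin{equation}\label{green}
 G_m(y)\le C\sqrt m+o(K),\qquad
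 |G_m(y)-G_m(y')|\le\sigma^{-2}|y-y'|+o(K).
\end{equation}
Appendix~\ref{llt} derives this from the classical local limit theorems.

\begin{lemma}[One diffusive window]\label{window}
Let $Z^k=\#\{n<K^2:S_n\in[k,k+1)\}$. For every $\theta>0$ there are
$C_\theta<\infty$ and $\delta>0$ such that, for large $K$, all $x$, and
$|k-k'|\le\delta K$,
\[
 \E_xe^{\theta(Z^k+Z^{k'})/K}\le C_\theta,\qquad
 \E_xe^{\theta|Z^k-Z^{k'}|/K}\le2.
\]
\end{lemma}
\begin{proof}
Put $z=e^{2\theta/K}-1$. By \eqref{green} there is $s>0$ such that
$z\sup_yG_m(y)\le1/2$ for $m\le sK^2$ and large $K$. Expand
$\prod_{n<m}(1+z\ind_{[k,k+1)}(S_n))$ and apply the Markov property to
each term. The expectation is at most $\sum_{j\ge0}2^{-j}=2$, from any
starting point. A bounded number of such time intervals covers
$[0,K^2)$, so $\E_xe^{2\theta Z^k/K}$ is bounded. Cauchy--Schwarz gives
the first estimate, for all $k,k'$.

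Let $v=\ind_{[k,k+1)}-\ind_{[k',k'+1)}$. Conditioning at the earlier of
two times and using \eqref{green},
\[
 \E_x(Z^k-Z^{k'})^2\le2\,\E_x[Z^k+Z^{k'}]
 \sup_{y,\,m\le K^2}\Bigl|\E_y\sum_{n<m}v(S_n)\Bigr|
 \le C(\delta+o(1))K^2.
\]
Since $e^a\le1+ae^a$, Cauchy--Schwarz bounds the second expectation by
$1+\theta\{CC_{2\theta}(\delta+o(1))\}^{1/2}$. Take $\delta$ small.
\end{proof}

\begin{proposition}[Uniform equicontinuity]\label{equicont}
For every $\eps>0$ there is $\delta>0$ such that, almost surely, for all
large $K$, all rays $\xi$, and all $0\le k,k'\le K$ with
$|k-k'|\le\delta K$,
\[
 |N_\xi^k-N_\xi^{k'}|\le\eps K^2.
\]
\end{proposition}
\begin{proof}
Set $\tau_1=0$ and $\tau_{j+1}=\inf\{n\ge\tau_j+K^2:S_n<K+1\}$. These
times are finite for a centered walk, and the windows
$[\tau_j,\tau_j+K^2)$ contain every visit to $(-\infty,K+1)$. By the
central limit theorem, for large $K$ each window has conditional
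probability at least a fixed $p>0$ of going below $-K$. Choose an
integer $A$ with $(1-p)^A\le e^{-2t}$. Then choose $\theta$ with
$2^Ae^{-\theta\eps/2}\le e^{-2t}$, and $\delta$ from Lemma~\ref{window}.

Fix $k,k'$, with $v$ as above. Let $\tau$ be the minimum of $\tau_{AK+1}$
and the first $n$ such that $|\sum_{m\le n}v(S_m)|>\eps K^2$. In either
case $S_\tau<K+1$. Let $Z_j^k$ count visits in window $j$. If
$\tau<\tau_{AK+1}$, then
\[
 \sum_{j\le AK}|Z_j^k-Z_j^{k'}|>\eps K^2/2\quad\text{or}\quad
 \max_{j\le AK}(Z_j^k+Z_j^{k'})>\eps K^2/2.
\]
The strong Markov property and Lemma~\ref{window} therefore give
\[
 \PP\Bigl(\min_{n\le\tau}S_n\ge-K\Bigr)
 \le(1-p)^{AK}+(2^{AK}+AKC_\theta)e^{-\theta\eps K/2}\le CKe^{-2tK}.
\]
By \eqref{m21}, the expected number of vertices at which $\tau$ occurs,
with ancestral path in $[-K,\infty)$, is $O(Ke^{-tK})$. This is summable
over $k,k'\le K$ and over $K$. Almost surely, for large $K$ there is no
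such vertex and the whole tree lies in $[-K,\infty)$. Then $\tau$ occurs
on no ray, which proves the claim.
\end{proof}

We record three almost sure consequences. First, chaining from level
zero and using \eqref{finite} gives a random $C<\infty$ with
\begin{equation}\label{quadratic}
 \sup_\xi N_\xi^k\le C(1+k^2)\qquad(k\in\Z).
\end{equation}
Second, put $\ell_K(x)=K^{-2}N_\xi^{\lfloor Kx\rfloor}$. By the
Arzel\`a--Ascoli argument, for every ray, each subsequence of $(\ell_K)$
has a further subsequence converging uniformly on $[0,1]$ to a continuous
function. For continuous $w$ vanishing outside some interval $(0,b)$,
\eqref{quadratic} gives
\begin{equation}\label{riemann}
 K^{-3}\sum_nw(V(\xi_n)/K)=\int w\,\ell_K+o(1).
\end{equation}
Third, let $[u]$ be the set of rays through $u$, and $\underline V(u)$
the least position in the subtree of $u$. Summing \eqref{quadratic}
against $e^{-k}$ gives, for $0<\alpha<1$, a random $C_\alpha<\infty$ with
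\begin{equation}\label{diam}
 \operatorname{diam}[u]\le C_\alpha e^{-\alpha\underline V(u)}
 \qquad(u\in\T).
\end{equation}

\section{Rising floors and the upper bound}\label{upper}
Fix an integer $b\ge1$ and continuous functions $w$ and $\kappa\ge0$ with
compact support in $(0,b)$. The function $w$ may change sign. The
killing rate $\kappa$ is zero in all applications before
Section~\ref{sharp}. Define
\begin{equation}\label{Lambda}
 \Lambda_{w,\kappa}(h)=\sup\Bigl\{\int wg^2:\ g\in\G_h,\
 \int g'^2+\int\kappa g^2\le1\Bigr\}.
\end{equation}
This is finite, nonnegative, nonincreasing, and zero for $h\ge b$.

At scale $K$, say that the step from $S_n$ is \emph{killed} if
$\kappa(S_n/K)>0$ and $\log\omega_{n+1}>tS_n$. Let $\mathcal N_\kappa$
be the set of $K$ such that
\[
 K^2\,\PP(\log\omega_1>tKx)\ge\tfrac12\sigma^2\kappa(x)
 \qquad\text{for all }x>0.
\]
When $\kappa=0$, no step is killed and $\mathcal N_\kappa$ contains every
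$K$.

\begin{lemma}[Cost of one stage]\label{stage}
Let $h<b$ and $\lambda>\Lambda_{w,\kappa}(h)$. Let $E_y$ be the event
that, for some $n$, the first $n$ steps are not killed,
$S_0,\ldots,S_{n-1}\ge hK$, and $\sum_{j<n}w(S_j/K)\ge y$. There is
$C<\infty$ such that, for large $K\in\mathcal N_\kappa$ and all $y>0$,
\[
 \sup_x\PP_x(E_y)\le C\exp\Bigl\{-\frac{\sigma^2y}{2\lambda K^2}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Put $U=w/\lambda-\kappa$. By homogeneity in \eqref{Lambda},
\begin{equation}\label{subcrit}
 \int Ug^2<\int g'^2
\end{equation}
for every nonzero $g$ of finite energy vanishing on $(-\infty,h]$. Solve
$\psi_0''+U\psi_0=0$ with $\psi_0(h)=0$ and $\psi_0'(h)=1$. We claim that
$\psi_0>0$ on $(h,b]$ and $\psi_0'(b)>0$. If not, let $a$ be the first
zero in $(h,b]$, or $a=b$ if there is none. The function
$g(x)=\psi_0(x\wedge a)\ind_{\{x\ge h\}}$ then satisfies
\[
 \int g'^2=\psi_0(a)\psi_0'(a)+\int Ug^2\le\int Ug^2,
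\]
contradicting \eqref{subcrit}.

Thus $\psi_0$ is affine and increasing beyond $b$. Choose $R>b$ with
$\psi_0(R)>\max_{[h,b]}\psi_0$. For small $\eta>0$, the solution of
\[
 \psi''+U\psi=-\eta,\qquad\psi(h)=\eta,\quad\psi'(h)=1
\]
is positive on $[h,R]$, with $\psi(R)>\max_{[h,b]}\psi$ and $\psi'(R)>0$.
Extend it from $[h,R]$ to a positive $C^2$ function on $\R$ that is
constant near each infinity and at least $\psi(R)$ on $[R,\infty)$.

Since $\psi''$ is bounded and uniformly continuous, Taylor's formula and
\eqref{H} give, uniformly in $x$,
\[
 \E\,\psi(x+X_1/K)=\psi(x)+\frac{\sigma^2}{2K^2}\psi''(x)+o(K^{-2}).
\]
For $K\in\mathcal N_\kappa$, killing the step from $Kx$ removes at least
$\sigma^2\kappa(x)\psi(x)/(2K^2)-o(K^{-2})$ from this expectation. Indeed,
for each $\zeta>0$ we have $\psi(x+X_1/K)\ge\psi(x)-\zeta\|\psi'\|_\infty$
outside an event of probability $\PP(|X_1|>\zeta K)=o(K^{-2})$. Hence
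\[
 e^{\sigma^2w(x)/(2\lambda K^2)}\,
 \E\bigl[\psi(x+X_1/K);\text{ not killed}\bigr]
 \le\psi(x)+\frac{\sigma^2}{2K^2}(\psi''+U\psi)(x)+o(K^{-2}).
\]
For large $K$ the left side is thus at most $\psi(x)$ on $[h,R]$.

The same conclusion holds on all of $[h,\infty)$ with
$\bar\psi=\psi\wedge\psi(R)$ in place of $\psi$. Where $\psi(x)<\psi(R)$,
we have $x\le R$ and can use $\bar\psi\le\psi$. Elsewhere $x>b$, so
$w(x)=0$, and $\bar\psi(x)$ is the maximum of $\bar\psi$. Therefore
\[
 \bar\psi(S_n/K)\exp\Bigl\{\frac{\sigma^2}{2\lambda K^2}
 \sum_{j<n}w(S_j/K)\Bigr\},
\]
set to zero after a killed step and stopped on entering $(-\infty,hK)$,
is a nonnegative supermartingale. The maximal inequality proves the lemma
with $C=\max\bar\psi/\min\bar\psi$.
\end{proof}

\begin{proposition}[Integrated occupation bound]\label{integrated}
Let $0<\gamma\le t$ and suppose $\mathcal N_\kappa$ is infinite. Almost
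surely,
\begin{equation}\label{intbound}
 \limsup_{K\to\infty,\ K\in\mathcal N_\kappa}K^{-3}\sum_nw(V(\xi_n)/K)
 \le c_\gamma\int_0^\infty\Lambda_{w,\kappa}(h)\,dh
\end{equation}
for all rays if $\gamma=t$, and for all rays outside a set of dimension
at most $t-\gamma$ if $\gamma<t$.
\end{proposition}
\begin{proof}
Fix an integer $r\ge1$. For $0\le i\le br+1$ put
\[
 h_i=\frac{i-1}r,\qquad\lambda_i=\Lambda_{w,\kappa}(h_i)+\frac1r,\qquad
 y_i=\frac{c_\gamma\lambda_iK^3}r.
\]
Stage $i$ consists of the times $\tau_i\le n<\tau_{i+1}$, where $\tau_0=0$
and
\[
 \tau_{i+1}=\inf\Bigl\{n>\tau_i:\sum_{\tau_i\le j<n}w(S_j/K)\ge y_i\Bigr\}.
\]
Its \emph{floor} is $h_iK$. By Lemma~\ref{stage}, a stage $i\le br$ is
completed without killing and without falling below its floor with
conditional probability at most $Ce^{-\gamma K/r}$.

Let $\mathcal L_K$ be the set of vertices, reached with no killed step,
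at which the ancestral path is below its current floor for the first
time. If this happens in stage $i$, the previous $i$ stages were
completed in the manner just described. By \eqref{m21}, for large
$K\in\mathcal N_\kappa$,
\begin{equation}\label{line}
 \E\sum_{u\in\mathcal L_K}e^{-(t-\gamma)V(u)}
 \le\sum_{i=0}^{br+1}e^{\gamma(i-1)K/r}\bigl(Ce^{-\gamma K/r}\bigr)^i
 \le C'e^{-\gamma K/r}.
\end{equation}

By \eqref{finite}, and because $\kappa$ vanishes near zero, no edge of the
tree is killed once $K$ is large. Suppose a ray then satisfies
\begin{equation}\label{excess}
 \sum_nw(V(\xi_n)/K)>\sum_{i=0}^{br+1}(y_i+\|w\|_\infty).
\end{equation}
It completes every stage. The last floor is $bK$, above which $w(\cdot/K)$
vanishes, so the ray must fall below a floor. Hence it meets
$\mathcal L_K$.

If $\gamma=t$, then \eqref{line} and Borel--Cantelli show that
$\mathcal L_K$ is empty for large $K\in\mathcal N_\kappa$. If
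$s=t-\gamma>0$, then $\E e^{-s\min_uV(u)}<\infty$ by \eqref{mintail}.
Membership of $u$ in $\mathcal L_K$ is independent of its subtree, so
\eqref{line} makes $\sum_{u\in\mathcal L_K}e^{-s\underline V(u)}$ almost
surely summable over large $K\in\mathcal N_\kappa$. By \eqref{diam}, the
rays meeting infinitely many of these lines have dimension at most
$s/\alpha$ for every $\alpha<1$, hence at most $s$.

Discard these exceptional rays for every $r$. Each remaining ray
satisfies \eqref{excess} only finitely often, so its limit superior is at
most $c_\gamma r^{-1}\sum_i\lambda_i$. As $r\to\infty$, these Riemann sums
of a monotone function converge to the right side of \eqref{intbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profiles}(i)]
Fix $\gamma\in(0,t]$. Let $\mathcal C$ be the closure in $C[0,1]$ of the
restrictions of members of $\K$. By Lemma~\ref{class} it is compact and
convex, hence also closed in $L^2(0,1)$. For $w\in C_c(0,1)$,
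\begin{equation}\label{support}
 \int_0^1\Lambda_{w,0}(h)\,dh\le\max_{F\in\mathcal C}\int wF.
\end{equation}
To see this, take $g_h$ for $h\in[(i-1)/r,i/r)$ to be a near-maximizer
for $\Lambda_{w,0}(i/r)$, and let $r\to\infty$.

Apply Proposition~\ref{integrated}, with $\kappa=0$, to a countable set
of $w\in C_c(0,1)$ that is dense in $L^2(0,1)$. Let $\xi$ lie outside all
the exceptional sets. If $\ell$ is a uniform limit point of
$\ell_K/c_\gamma$, then \eqref{riemann} and \eqref{support} give
$\int w\ell\le\max_{\mathcal C}\int wF$ for these $w$, and so for all
$w\in L^2$. Hahn--Banach separation gives $\ell\in\mathcal C$. By scale
invariance, there is a positive sequence $e(K)\downarrow0$ and, for each
$K$, some $F^K\in\K$ with
\[
 \max_{0\le k\le K}|N_\xi^k/c_\gamma-F^K(k)|\le e(K)K^2.
\]

It remains to glue these profiles. Define $K_0=1$ and
$K_{j+1}=K_j\lceil1+e(K_j)^{-1/8}\rceil$. Then $K_{j+1}/K_j\to\infty$ and
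$(K_{j+1}/K_{j-1})^2e(K_{j+1})\to0$. Thus $F_j=F^{K_{j+1}}$ satisfies
\[
 \max_{K_{j-1}\le k\le K_{j+1}}k^{-2}|N_\xi^k/c_\gamma-F_j(k)|\to0.
\]
Let $(g_{j,h})_h$ represent $F_j$. For $j\ge1$, let $p_j$ equal one at
$K_j$, vanish outside $(K_{j-1},K_{j+1})$, and be affine in $\log h$ on
the two intervening intervals. By Lemma~\ref{class}, the family
$g_h=(\sum_jp_j(h)g_{j,h}^2)^{1/2}$ defines some $F\in\K$. Since
$g_{j,h}(k)^2\le k$,
\[
 \Bigl|F(k)-\sum_jp_j(k)F_j(k)\Bigr|
 \le k^2\int_0^1\sum_j|p_j(uk)-p_j(k)|\,du=o(k^2),
\]
by bounded convergence and $K_{j+1}/K_j\to\infty$. As $\sum_jp_j(k)=1$
for $k\ge K_1$, the ray follows $F$ at rate $\gamma$.
\end{proof}

\section{Occupation blocks and rays with a prescribed profile}\label{lower}
In this section assume \eqref{M}, fix $\gamma\in(0,t]$, and write
$c=c_\gamma$. Let $\mathcal W$ be the set of $1$-Lipschitz functions on
$\R$ that vanish outside $(0,1)$.

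\subsection{One block}
Call $f$ \emph{regular} if, for some $R>4$, it vanishes outside $(1,R)$,
is smooth and positive inside, and agrees near both endpoints with a
multiple of $\sin(\pi(y-1)/(R-1))$. Then $f''/f$ is bounded on $(1,R)$.
The next lemma is a form of the Donsker--Varadhan lower bound.

\begin{lemma}[Brownian block]\label{brownian}
Let $f$ be regular, $m=\int f^2$, and $\delta>0$. Let $O_T$ be the set of
paths $B$ on $[0,T]$ with $1<\inf B\le\sup B<R$, $B_T\in(9/4,11/4)$, and
\[
 \sup_v\Bigl|\frac1T\int_0^Tv(B_s)\,ds-\frac1m\int vf^2\Bigr|<\delta,
\]
where $v$ ranges over $1$-Lipschitz functions bounded by one. For
Brownian motion of variance $\sigma^2$ per unit time,
\[
 \liminf_{T\to\infty}\frac1T\log\inf_{x\in[2,3]}\PP_x(B\in O_T)
 \ge-\frac{\sigma^2}{2m}\int f'^2.
\]
\end{lemma}
\begin{proof}
First let $B_0$ be uniform on $[2,3]$, and let $\PP^f$ be the law with
added drift $\sigma^2f'/f$. The scale function $\int f^{-2}$ diverges at
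both ends of $(1,R)$, and the speed density is proportional to $f^2$.
This diffusion therefore stays in $(1,R)$ and is positive recurrent. Its
time averages converge almost surely, and its marginals converge in law,
to the invariant density $f^2/m$ \cite[Chapter~23]{Kallenberg}. In
particular $\liminf_T\PP^f(O_T)>0$. On paths staying in $(1,R)$,
Girsanov's formula gives
\[
 \frac{d\PP}{d\PP^f}=\frac{f(B_0)}{f(B_T)}
 \exp\Bigl\{\frac{\sigma^2}2\int_0^T\frac{f''}f(B_s)\,ds\Bigr\}.
\]
The prefactor is bounded below, and the time average of $f''/f$ tends to
$-m^{-1}\int f'^2$. This proves the bound for the uniform initial law.

From any $x\in[2,3]$, Brownian motion killed outside $(1,R)$ has at time
one a density bounded below on $[2,3]$, uniformly in $x$. Apply the
uniform case on $[1,T]$ with tolerance $\delta/2$. The first unit of time
changes the averages by $O(1/T)$.
\end{proof}

\begin{lemma}[Walk block]\label{block}
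For $0<\eps\le1/5$ there are $\Delta\ge1$ and $T_*,H_*<\infty$ with the
following property. For every real $H\ge H_*$ and every $g\in\G_H$ there
is an integer $1\le n\le T_*H^2$ such that, from any start in $[2H,3H]$,
the following hold together with probability at least
$e^{-(1-\eps)\gamma\Delta}$:
\begin{enumerate}
\item[(a)] $S_0,\ldots,S_n>H$ and $S_n\in[2(H+\Delta),3(H+\Delta)]$;
\item[(b)] $t|X_j|+\log\omega_j\le\eps\gamma H/2$ for $1\le j\le n$;
\item[(c)] for all $K\ge H$ and $w\in\mathcal W$,
\[
 \Bigl|\sum_{j<n}w(S_j/K)-c\Delta\int w(z/K)g(z)^2\,dz\Bigr|
 \le2c\eps\Delta K^{5/2}H^{-1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On $\G_1$ use the pseudometric
$\operatorname{dist}(f,f_0)=\sup_{y\ge1}y^{-3/2}|f(y)^2-f_0(y)^2|$. Since
$f(y)^2\le y$, locally uniform convergence implies convergence for
$\operatorname{dist}$. By equicontinuity, $\G_1$ is totally bounded.

For $f_0\in\G_1$, the function $(1-3\eps)^{1/2}|f_0|$ is within $3\eps$
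of $f_0$. It is a locally uniform limit of regular functions of energy
at most $1-2\eps$. Indeed, follow it up to a distant point, return
linearly to zero over a long interval, shift slightly to the right,
mollify, and add a small sine arch. Hence there is a \emph{finite} set of
regular functions of energy at most $1-2\eps$ that comes within $4\eps$
of every element of $\G_1$.

For each $f$ in this set, use Lemma~\ref{brownian} with $T=cm\Delta$ and
$\delta=\eps/(2m)$. The cost is
$\frac{\sigma^2T}{2m}\int f'^2\le(1-2\eps)\gamma\Delta$. We can therefore
fix one large $\Delta$ for which all these Brownian probabilities are at
least $3e^{-(1-\eps)\gamma\Delta}$. Let $T_*$ be the largest of the
durations.

Each $O_T$ is open in the uniform norm. By Donsker's theorem, for large
$H$ the path $s\mapsto S_{\lfloor sH^2\rfloor}/H$ lies in $O_T$ with
probability at least $2e^{-(1-\eps)\gamma\Delta}$. This is uniform over
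$S_0/H\in[2,3]$, as one sees by passing to a convergent subsequence of
starting points. Take $n=\lfloor TH^2\rfloor$. On this event (a) holds
once $H\ge8\Delta$. The probability that (b) fails is at most
\[
 T_*H^2\bigl\{\PP(t|X_1|>\eps\gamma H/4)
 +\PP(\log\omega_1>\eps\gamma H/4)\bigr\},
\]
which tends to zero by \eqref{H} and \eqref{M}.

Given $g$, choose $f$ within $4\eps$ of
$f_0(y)=H^{-1/2}g(Hy)\in\G_1$. For $K\ge H$, the function $v(y)=w(yH/K)$
is $1$-Lipschitz, is bounded by $1/2$, and vanishes beyond $K/H$. On
$O_T$, for large $H$,
\[
 \Bigl|\sum_{j<n}w(S_j/K)-c\Delta H^2\int vf^2\Bigr|
 \le\tfrac12c\eps\Delta H^2+1\le c\eps\Delta K^{5/2}H^{-1/2}.
\]
Moreover $H^2\int vf_0^2=\int w(z/K)g(z)^2dz$, and
\[
 H^2\int|v|\,|f^2-f_0^2|\le2\eps H^2\int_1^{K/H}y^{3/2}\,dy
 \le\eps K^{5/2}H^{-1/2}.
\]
These estimates give (c).
\end{proof}

\subsection{A deterministic schedule}
Let $\Delta(l),T_*(l),H_*(l)$ be the constants of Lemma~\ref{block} for
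$\eps=1/l$, $l\ge5$. Choose an increasing sequence
\[
 \bar H(l)\ge\max\{H_*(l),\,T_*(l),\,l^2,\,4l\Delta(l)\}.
\]
Starting from $H_0=\bar H(5)$, define
\[
 l_i=\max\{l:\bar H(l)\le H_i\},\qquad\eps_i=1/l_i,\qquad
 \Delta_i=\Delta(l_i),\qquad H_{i+1}=H_i+\Delta_i.
\]
Then $\eps_i\downarrow0$, $1\le\Delta_i\le\eps_iH_i/4$, and
$\eps_iH_i\ge\sqrt{H_i}$.

Fix $F\in\K$, represented by $(g_h)$. By Lemma~\ref{class},
\[
 \bar g_i=\Bigl(\frac1{\Delta_i}\int_{H_i}^{H_{i+1}}g_h^2\,dh\Bigr)^{1/2}
 \in\G_{H_i},
\]
and $\sum_i\Delta_i\bar g_i(z)^2=F(z)+O(z)$ for $z\ge0$. Start the walk at
$x_0=2H_0$ and divide time into consecutive blocks. Block $i$ is given by
Lemma~\ref{block} with parameters $(\eps_i,H_i,\bar g_i)$. Its length is
deterministic and at most $H_i^3$. Let $E_i$ be the event that it
satisfies (a)--(c). On $E_i$, the next block starts in
$[2H_{i+1},3H_{i+1}]$.

Consider a path in $\bigcap_iE_i$ and $w\in\mathcal W$. Blocks with
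$H_i>K$ contribute to neither term in (c). The errors of the other blocks
add up to at most
$2cK^{5/2}\sum_{H_i\le K}\eps_i\Delta_iH_i^{-1/2}=o(K^3)$. Therefore
\begin{equation}\label{weak}
 \sum_nw(S_n/K)=c\int w(z/K)F(z)\,dz+o(K^3)\qquad(w\in\mathcal W).
\end{equation}

\subsection{A measure on the successful rays}
\begin{proof}[Proof of Theorem~\ref{profiles}(ii)]
Let $(\mathcal F_n)$ be the filtration of the pairs $(X_j,\omega_j)$, and
let $q_i$ be the conditional probability of $E_i$ at the start of block
$i$. Put $D_0=1$ and, if step $n+1$ belongs to block $i$,
\[
 D_{n+1}=\frac{\PP_{x_0}(E_0\cap\cdots\cap E_i\mid\mathcal F_{n+1})}
 {q_0\cdots q_i},
\]
with $0/0=0$. This is the likelihood ratio of the walk conditioned block
by block, so it is a martingale. Since $\eps_j$ is nonincreasing and
$H_{i+1}\le(1+\eps_i/4)H_i$,
\begin{equation}\label{density}
 D_{n+1}\le\exp\Bigl\{\gamma\sum_{j\le i}(1-\eps_j)\Delta_j\Bigr\}
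 \le\exp\bigl\{\gamma(1-\tfrac34\eps_i)H_i\bigr\}.
\end{equation}
For the same $n$ and $i$ put $a_n=\exp\{-\gamma\sqrt{H_i}/4\}$. Then
$\sum_na_n\le\sum_iH_i^3e^{-\gamma\sqrt{H_i}/4}<\infty$.

Translate the tree so that its root is at $x_0$. Let $D(u)$ be $D_{|u|}$
evaluated on the history of $u$, and set
\[
 \nu(u)=e^{-tV(u)}D(u),\qquad M_n=\sum_{|u|=n}\nu(u).
\]
By \eqref{m21}, the total weight of the descendants of $u$ in successive
generations is a martingale starting from $\nu(u)$. In particular
$\E M_n=e^{-tx_0}\le1$.

Let $0\le s\le t-\gamma$, and let $u$ have generation $n+1$, parent $p$,
and $\nu(u)>0$. If its last step is in block $i$, then $V(p)>H_i$ and that
step obeys (b). Applying \eqref{density} to every child of $p$ gives
\begin{align}
 e^{sV(u)}\sum_{v\text{ child of }p}\nu(v)
 &\le e^{-(t-s)V(p)}\,e^{t|V(u)-V(p)|}\,W_p\,
 e^{\gamma(1-3\eps_i/4)H_i}\notag\\
 &\le e^{-\eps_i\gamma H_i/4}\le a_n.\label{siblings}
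\end{align}

Group the ordered pairs in generation $n$ by their last common strict
ancestor; for a diagonal pair this is the parent. Subtrees of distinct
children are independent given the parent's list. Thus \eqref{siblings}
with $s=0$ gives
\[
 \E M_n^2\le\sum_{j<n}a_j\,\E M_{j+1}\le\sum_ja_j<\infty.
\]
The limits $\mu([u])=\lim_n\sum_{v\succeq u,\,|v|=n}\nu(v)$ therefore exist
almost surely and in $L^2$. Offspring lists are finite, so these limits
define a measure $\mu$ on $\partial_\infty\T$. Its expected mass is
$e^{-tx_0}>0$. It is carried by the closed set of rays along which
$\nu>0$, and these rays satisfy every $E_i$.

The same grouping and Fatou's lemma give
$\E\sum_{|u|=n}\mu([u])^2\le\sum_{j\ge n}a_j\to0$, so $\mu$ has no atoms.
Two rays that separate at siblings $u\ne v$ are at distance at least
$e^{-V(u)}$. With $s=t-\gamma$, \eqref{siblings} yields
\[
 \E\iint\frac{\mu(d\xi)\,\mu(d\xi')}{d(\xi,\xi')^{s}}
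 \le\E\sum_{u\ne v\text{ siblings}}e^{sV(u)}\nu(u)\nu(v)
 \le\sum_na_n<\infty.
\]
A set carrying a nonzero measure of finite $s$-energy has dimension at
least $s$ \cite[Theorem~4.27]{MP}. Hence, on the event $\{\mu\ne0\}$, which
has positive probability, the rays satisfying \eqref{weak} form a
nonempty set of dimension at least $t-\gamma$.

Return to the original tree. Run this construction in the subtree of each
vertex $u$, with positions $V(\cdot)-V(u)+x_0$. Within one generation the
success events are independent and have the same positive probability.
Generation sizes tend to infinity on survival, so almost surely on
survival some vertex succeeds.

Undoing the translation multiplies distances in that subtree by a
constant. By \eqref{quadratic} and the Lipschitz bound, the translation
and the finite prefix change the sum in \eqref{weak} by $O(K^2)$. So the
resulting rays satisfy \eqref{weak} in the original coordinates. For each
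of them, Section~\ref{equi} and Lemma~\ref{class} show that every
subsequence of $\ell_K-cK^{-2}F(K\,\cdot)$ has a continuous uniform limit
point on $[0,1]$. By \eqref{riemann} and \eqref{weak}, that limit is
orthogonal to $\mathcal W$, so it is zero. Evaluation at $x=1$ gives
$N_\xi^K=cF(K)+o(K^2)$.
\end{proof}

\section{The Bessel profile and the exact constant}\label{bessel}
Let $\mathcal D$ be the Hilbert space of finite-energy functions on
$[1,\infty)$ with $f(1)=0$ and $\|f\|^2=\int f'^2$. Its unit ball is
$\G_1$. Put
\[
 \mathcal B(f)=\int_1^\infty\frac{f(y)^2}{y^3}\,dy,\qquad
 \phi(y)=C\sqrt y\,J_1\bigl(j_{1,1}/\sqrt y\bigr),
\]
with $C>0$ chosen so that $\|\phi\|=1$. Note that $\phi>0$ on
$(1,\infty)$. The constant and the optimizer in the next lemma are those
of \cite[Lemma~7.2]{SB}. We give a trace proof, which also supplies the
gap needed in Section~\ref{sharp}.

\begin{lemma}[Ground state and gap]\label{gap}
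Let $f^\perp$ be the component of $f\in\mathcal D$ orthogonal to $\phi$.
Then $\rho:=2\beta-\frac12>0$, $\mathcal B(\phi)=\beta$, and
\[
 \mathcal B(f)\le\beta\|f\|^2-\rho\|f^\perp\|^2.
\]
\end{lemma}
\begin{proof}
Bessel's equation gives $-\phi''=\phi/(\beta y^3)$, and the series for
$J_1$ gives $\phi'=O(y^{-2})$. Since $f(y)=O(\sqrt y)$, integration by
parts yields $\int f\phi\,y^{-3}=\beta\int f'\phi'$. Thus $\phi$ is an
eigenvector of the nonnegative form $\mathcal B$, with eigenvalue $\beta$.
Evaluation at $y$ has squared norm $y-1$ on $\mathcal D$, so $\mathcal B$
has trace $\int_1^\infty(y-1)y^{-3}dy=1/2$. Consequently
$\mathcal B(f^\perp)\le(\frac12-\beta)\|f^\perp\|^2$, which is the stated
inequality. Finally $j_{1,1}=3.83\ldots<4$ gives $\beta>1/4$.
\end{proof}

\begin{lemma}[Extremal profiles]\label{extremal}
Every $F\in\K$ satisfies $\liminf_kF(k)/k^2\le\beta$ and
$\limsup_kF(k)/k^2\le1/2$. The function $\beta x^2$ belongs to $\K$, and
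some $F\in\K$ has $\limsup_kF(k)/k^2=1/2$.
\end{lemma}
\begin{proof}
For $g\in\G_h$ with $h>0$, apply Lemma~\ref{gap} to $h^{-1/2}g(h\,\cdot)$
to get $\int g^2x^{-3}dx\le\beta/h$. For $h<1$ use instead $g(x)^2\le x$.
By Fubini's theorem,
\[
 \int_1^R\frac{F(x)}{x^3}\,dx
 \le\int_0^1dh\int_1^\infty\frac{dx}{x^2}+\int_1^R\frac\beta h\,dh
 =1+\beta\log R.
\]
Lemma~\ref{class} gives $F(x)=F(\lfloor x\rfloor)+o(x^2)$, so the bound on
the limit inferior follows. The same lemma bounds the limit superior.

The family $g_h(x)=\sqrt h\,\phi(x/h)\ind_{\{x\ge h\}}$ gives, with $y=x/h$,
\[
 F(x)=\int_0^xh\,\phi(x/h)^2\,dh=x^2\mathcal B(\phi)=\beta x^2.
\]
For the last claim, when $(j-1)!\le h<j!$ take
$g_h(x)=((x\wedge j!)-h)_+/\sqrt{j!-h}$, and take $g_h=0$ for $h<1$. Then
$F(j!)\ge\frac12(j!-(j-1)!)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Theorem~\ref{profiles}(i) and Lemma~\ref{extremal}, every ray has
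$\liminf_kN_\xi^k/k^2\le c_t\beta=L_*$. By Theorem~\ref{profiles}(ii),
almost surely on survival some ray follows $\beta x^2$ at rate $t$. For
that ray $N_\xi^k/k^2\to L_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectra}]
For $a\le L_*$, define $\gamma\in(0,t]$ by $c_\gamma\beta=a$. Rays
following $\beta x^2$ at rate $\gamma$ have $N_\xi^k/k^2\to a$. By
Theorem~\ref{profiles}(ii) they exist and have dimension at least
$t-\gamma$. Conversely, by Lemma~\ref{extremal}, a ray with lower
coefficient $a$ follows no member of $\K$ at any rate $\gamma'<\gamma$.
Theorem~\ref{profiles}(i), along a sequence $\gamma'\uparrow\gamma$, bounds
the dimension by $t-\gamma$. For the upper coefficient, argue in the same
way with $c_\gamma/2=a$ and the last profile of Lemma~\ref{extremal}.
Emptiness for larger $a$ follows from the case $\gamma=t$ of
Theorem~\ref{profiles}(i).
\end{proof}

\begin{remark}[The generation metric]\label{generation}
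Fix $\eps>0$. By \eqref{m21}, the expected number of vertices making the
$\lceil\eps k^2\rceil$th visit of their ancestral path to $[k,k+1)$ is at
most $e^{t(k+1)}$. In the metric $2^{-|\xi\wedge\xi'|}$, their cylinders
have diameter at most $2^{1-\eps k^2}$. A ray with upper coefficient
greater than $\eps$ lies in such cylinders for infinitely many $k$. Since
$\sum_ke^{tk}2^{-s\eps k^2}<\infty$ for every $s>0$, these rays have
dimension zero in that metric.
\end{remark}

\section{Why the reproduction condition cannot be weakened}\label{sharp}
Condition \eqref{M} may fail only along a very sparse sequence, and a
logarithmic average over all scales would not detect this. We need a test
function whose loss against the Bessel constant is smaller than the cost
of killing at a single scale.

\begin{lemma}[Strict loss from killing]\label{strict}
Let $\kappa\in C_c(0,1)$ be nonnegative and positive on $[1/2,3/4]$. There
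is a nonnegative $w\in C_c(0,\infty)$ with
\[
 \int_0^\infty\Lambda_{w,\kappa}(h)\,dh<\beta\int_0^\infty w(x)x^2\,dx.
\]
\end{lemma}
\begin{proof}
For $0\le\eta\le1/2$ put $\chi(x)=\min(x,1/x)^\eta$ and
$w_\eta(x)=\chi(x)x^{-3}$. Definition \eqref{Lambda} makes sense for these
weights when $h>0$. For $\eta>0$ we have
$\int w_\eta x^2dx=\int\chi(x)\,dx/x=2/\eta$.

For $g\in\G_h$ and $f=h^{-1/2}g(h\,\cdot)$,
\[
 \int w_\eta g^2=\frac{\chi(h)}h\bigl\{\mathcal B(f)+\mathcal R_h(f)\bigr\},
 \qquad
 \mathcal R_h(f)=\int_1^\infty\frac{f(y)^2}{y^3}
 \Bigl(\frac{\chi(hy)}{\chi(h)}-1\Bigr)dy.
\]
Since $|\chi(hy)/\chi(h)-1|\le y^\eta-1$, the form $\mathcal R_h$ has norm
at most $\int_1^\infty(y^\eta-1)y^{-2}dy\le2\eta$. If $\|f\|=1$ and
$q=\|f^\perp\|$, then $\|f-\phi\|\,\|f+\phi\|=2q$. Hence
$\mathcal R_h(f)-\mathcal R_h(\phi)\le4\eta q$, and Lemma~\ref{gap} gives
\[
 (\mathcal B+\mathcal R_h)(f)-(\mathcal B+\mathcal R_h)(\phi)
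 \le4\eta q-\rho q^2\le4\eta^2/\rho.
\]
Therefore
\[
 \Lambda_{w_\eta,0}(h)\le\int_1^\infty\frac{\phi(y)^2}{y^3}\,
 \frac{\chi(hy)}h\,dy+\frac{4\eta^2}\rho\,\frac{\chi(h)}h.
\]
As $\int_0^\infty\chi(hy)\,dh/h=2/\eta$ for every $y$, integration gives
\begin{equation}\label{loss}
 \int_0^\infty\Lambda_{w_\eta,0}(h)\,dh\le\frac{2\beta}\eta+\frac{8\eta}\rho.
\end{equation}

Next, $\Lambda_{w_0,\kappa}(h)<\beta/h$ for $h\in[1/4,1/2]$. Otherwise
Lemma~\ref{gap} would force a nonnegative maximizing sequence, after
rescaling, to converge to $\phi$ in $\mathcal D$. Its energy would tend to
one, and its killing term to $\int_h^\infty\kappa(x)h\phi(x/h)^2dx>0$.
This violates the constraint in \eqref{Lambda}.

We have $\Lambda_{w_\eta,\kappa}\le\Lambda_{w_0,\kappa}$, while
$\Lambda_{w_\eta,0}(h)\to\beta/h$ as $\eta\downarrow0$. Fatou's lemma gives
\[
 \liminf_{\eta\downarrow0}\int_0^\infty
 \bigl(\Lambda_{w_\eta,0}-\Lambda_{w_\eta,\kappa}\bigr)\,dh>0.
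\]
With \eqref{loss}, this shows $\int\Lambda_{w_\eta,\kappa}<2\beta/\eta$ for
small $\eta>0$. Choose a continuous compactly supported $0\le w\le w_\eta$
with $\int wx^2$ sufficiently close to $2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
There are $\delta>0$ and $x_j\to\infty$ with
$\PP(\log\omega_1>x_j)\ge\delta/x_j^2$. Choose $\kappa$ as in
Lemma~\ref{strict} with $\kappa\le\delta/(t^2\sigma^2)$. For
$K=\lfloor x_j/t\rfloor$, large $j$, and $0<x\le1$,
\[
 K^2\,\PP(\log\omega_1>tKx)\ge\frac\delta{2t^2}
 \ge\tfrac12\sigma^2\kappa(x).
\]
Thus $\mathcal N_\kappa$ is infinite. Take $w$ from Lemma~\ref{strict}. By
\eqref{riemann} and Proposition~\ref{integrated} with $\gamma=t$, almost
surely every ray satisfies
\[
 \liminf_k\frac{N_\xi^k}{k^2}
 \le L':=c_t\,\frac{\int_0^\infty\Lambda_{w,\kappa}(h)\,dh}
 {\int_0^\infty w(x)x^2\,dx}<c_t\beta=L_*.\qedhere
\]
\end{proof}

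\section{Scope and open questions}
Under \eqref{M}, the results describe the occupation of rays at the
quadratic scale in the finite-variance boundary case. The existence and
dimension statements are almost sure for each fixed profile or
coefficient; a common null set is not claimed. The error $o(k^2)$ comes
with no rate, and the second-order behavior of an optimal ray is open.

When \eqref{M} fails we prove $L<L_*$ but do not compute $L$. Tilted laws
of infinite variance, and the positive-drift problem in
\cite[Open Question~1(i)]{AHS}, are not covered.

\appendix
\section{An averaged local limit estimate}\label{llt}
We prove \eqref{green}. Let $p_s$ be the centered Gaussian density of
variance $\sigma^2s$. The local limit theorems give, uniformly in $y$,
\[
 \PP(S_n\in[y,y+1))=\pi_n(y)p_n(y)+o(n^{-1/2}).
\]
If $Q$ is carried by no set $a+b\Z$, this holds with $\pi_n=1$, by Stone
\cite{Stone}. Otherwise take $b$ maximal. Gnedenko's theorem
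\cite[Section~3.5]{Durrett} then gives the formula with
$\pi_n(y)=b\,\#\bigl((na+b\Z)\cap[y,y+1)\bigr)$.

In the second case, \eqref{G} says that $a/b$ is irrational or that $a,b$
are coprime integers. By equidistribution or periodicity, respectively,
the average of $\pi_n(y)$ over $r$ consecutive values of $n$ is within
$\delta_r$ of one, where $\delta_r\to0$ uniformly in $y$ and in the first
index. Also $\sup_y|p_{n+1}(y)-p_n(y)|=O(n^{-3/2})$. Summing in groups of
$r$ terms gives
\[
 \Bigl|\sum_{1\le n<m}(\pi_n(y)-1)p_n(y)\Bigr|\le C\delta_r\sqrt m+Cr.
\]
Consequently, in both cases,
\[
 G_m(y)=\int_0^mp_s(y)\,ds+o(K)
\]
uniformly in $m\le K^2$ and $y$. The integral is at most $C\sqrt m$. For
$y\ne0$, its derivative in $y$ has absolute value at most
$\sigma^{-2}\int_0^\infty|y|s^{-1}p_s(y)\,ds=\sigma^{-2}$. This proves
\eqref{green}.

\section{Comparison with the earlier hypotheses}\label{comparison}
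The quadratic occupation theorems of \cite{AHS,SB} assume \eqref{H},
integer $Y_i\le1$, and $\Psi=\E\sum_{i\ne j}e^{-tY_i-tY_j}<\infty$. Then
$Q(\{1\})>0$, so \eqref{G} holds. To obtain \eqref{M}, split as in
\cite{SB} according to whether some weight $e^{-tY_i}$ is at least $W/2$.
If none is, then $\sum_{i\ne j}e^{-tY_i-tY_j}\ge W^2/2$. Hence
\[
 \E\bigl[W\ind_{\{\log W>x\}}\bigr]
 \le2\,\PP(-tX_1>x-\log2)+2\Psi e^{-x}=o(x^{-2}).
\]

Both cases of Theorem~\ref{main} occur with nearest-neighbor steps. For
$q>1$, let $\PP(N=k)$ be proportional to $k^{-2}(\log k)^{-q}$, $k\ge2$,
and define $t$ by $\cosh t=\E N$. Let each child move independently by
$\pm1$ with probabilities $e^{\pm t}/(2\cosh t)$. The tilted walk is simple
and symmetric, and $\Psi=\infty$. Since $e^{-t}N\le W\le e^tN$, we have
$\E[W\ind_{\{\log W>x\}}]\asymp x^{1-q}$. Thus $L=8t/j_{1,1}^2$ for $q>3$,
and $L<8t/j_{1,1}^2$ for $1<q\le3$.

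\end{document}
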